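\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Terminating families of orthogonal polynomials]{On the classification of terminating families of orthogonal polynomials in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a moment functional in $d$ variables \emph{terminating} if each of its monic orthogonal polynomials $x^n+\cdots$ contains only monomials that divide $x^n$. Every family given by a hypergeometric or basic hypergeometric sum over $0\le k\le n$ has this property, and for $d=1$ it is no restriction at all.

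We show that for $d\ge2$ this property alone produces the Askey--Wilson scheme. Under a non-vanishing condition on the recurrence coefficients, every terminating functional is a limit of Askey--Wilson chains or of Hahn functionals attached to a tree. We assume no eigenvalue equation, no rationality of coefficients and no base $q$. For $d=2$ the non-vanishing condition is automatic when the moments of degree at most four are very general, and the polynomials are then given by an explicit double basic hypergeometric series.
\end{abstract}
\maketitle

\section{Introduction}

The hypergeometric orthogonal polynomials are usually singled out as the eigenfunctions of a second order operator. Bernstein, Gourevitch and Sahi \cite{BGS} asked for a classification that does not presuppose an operator. They expand $P_n=\sum_{0\le k\le n}c(n,k)\Phi_k$ in a Newtonian basis and require $c(n,k+1)/c(n,k)$ to be rational in $k$ and polynomial in $n$. Their answer, in one variable, consists of eight families from the Askey scheme and two families of Lommel type.

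We take up this question in several variables. There the expansion makes two separate demands: the ratios of the coefficients are rational, and the sum runs over $0\le k\le n$. It turns out that the second demand is the decisive one, and the first can be dropped. We do the following.
\begin{enumerate}[(i)]
\item We classify, for every $d\ge2$, the non-degenerate families that satisfy the second demand alone. This is our main result.
\item We show that for $d=2$ non-degeneracy holds for almost all values of the low moments.
\item We write the general two-variable family as one double series, so that its hypergeometric form is a conclusion and not a hypothesis.
\end{enumerate}

\subsection{Terminating families}
Let $L$ be a linear functional on $\C[x_1,\dots,x_d]$ with $L(1)=1$, and put $\ip fg=L(fg)$. We call $L$ \emph{regular} if this form is non-degenerate on the span of every finite set of monomials that is closed under taking divisors. A positive definite $L$ is regular, and for $d=1$ regularity is quasi-orthogonality in the sense of \cite{BGS}.

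For regular $L$, let $V_N$ be the space of polynomials of degree $\le N$ that are orthogonal to all polynomials of degree $<N$. It has a basis of \emph{monic orthogonal polynomials}
\[
P_n=x^n+(\text{terms of degree}<N),\qquad n\in\Z_{\ge0}^d,\quad |n|=N .
\]
We also write $P[x^n]$ for $P_n$.

\begin{defn}
A regular $L$ is \textbf{terminating} if each $P_n$ is a linear combination of the monomials $x^k$ with $k_i\le n_i$ for all $i$.
\end{defn}

Nothing changes if $x^k$ is replaced by a product of Newtonian polynomials in the separate variables. So the definition covers the direct analogues in $d$ variables of the HG families and the rational HG families of \cite{BGS}, and their $q$-analogues. A \emph{marginal} of $L$ is its restriction to the polynomials in some of the variables. Marginals of a terminating functional are terminating, with the same $P_n$.

\subsection{Linked families}
A product of arbitrary regular functionals in one variable is terminating, so some interaction between the variables has to be required. Let $\gamma_j(n)$ be the coefficient of $x^{n-e_j}$ in $P_n$, taken to be $0$ if $n_j=0$. For terminating $L$, the component of $x_iP_n$ in $V_{|n|}$ is
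\begin{equation}\label{=middle}
\sum_j\big(\gamma_j(n)-\gamma_j(n+e_i)\big)P_{n+e_i-e_j},
\end{equation}
as one sees from the terms of degree $|n|$ in $x_iP_n-P_{n+e_i}$.

\begin{defn}
A terminating $L$ is \textbf{linked} if $\gamma_j(n)\ne\gamma_j(n+e_i)$ whenever $i\ne j$, $n_j\ge1$, and $n$ is supported on $\{i,j\}$.
\end{defn}

Thus, in each two-variable marginal, every off-diagonal term allowed in \eqref{=middle} is present. This plays the role that irreducibility of tridiagonal matrices plays in the theorems of Favard and Leonard.

\subsection{Chains and trees}
We write $(a)_k=(a;q)_k$, and a sign $\pm$ inside such a symbol means the product over all choices of signs. Let $0<q<1$ and $a,a',b,b',t_1,\dots,t_{d-1}\in(-1,1)$. The \textbf{Askey--Wilson chain} is the law of $x_j=\cos\psi_j$, where $\psi\in[0,\pi]^d$ has density proportional to
\begin{equation}\label{=chain}
\frac{\prod_{j=1}^d(e^{\pm2i\psi_j})_\infty}
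{(ae^{\pm i\psi_1},a'e^{\pm i\psi_1},be^{\pm i\psi_d},b'e^{\pm i\psi_d})_\infty\prod_{j=1}^{d-1}(t_je^{\pm i\psi_j\pm i\psi_{j+1}})_\infty}.
\end{equation}

Let $T$ be a tree with edges $1,\dots,d$ and with weights $c_v>0$ on its vertices, and let $M\in\Z_{>0}$. Let the integers $\xi_v\ge0$, with $\sum\xi_v=M$, have the Dirichlet-multinomial law, proportional to $\prod_v\binom{c_v+\xi_v-1}{\xi_v}$. The \textbf{Hahn tree} is the law of $(x_1,\dots,x_d)$, where $x_j$ is the sum of the $\xi_v$ on one side of the edge $j$.

In both cases the moments are rational functions of the parameters, including $q$ and $M$. We use the same names for all regular functionals obtained from complex parameter values, followed by invertible substitutions $x_j\mapsto\lambda_jx_j+\mu_j$. Including the $\lambda_j$ and $\mu_j$, chains have $3d+4$ parameters and trees have $3d+2$. The spaces $V_N$ have orthogonal bases that consist of products of ${}_4\phi_3$ series for chains \cite{GR}, and of ${}_3F_2$ series for trees \cite{KM}.

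\subsection{Main results}
A \emph{limit} of functionals means a limit of each moment. \emph{Very general} means outside a countable union of proper algebraic subvarieties.

\begin{introthm}[See \S\ref{sec:proof}]\label{thm:main}
Let $d\ge2$.
\begin{enumerate}[(i)]
\item Every linked terminating functional is, after renumbering the variables, a limit of Askey--Wilson chains or a limit of Hahn trees with a fixed tree $T$. For $d=2$ it is a limit of chains.
\item Conversely, chains, trees and all their regular limits are terminating. For very general parameters, chains and trees are linked.
\end{enumerate}
\end{introthm}

\begin{introcor}\label{cor:marg}
Every one-variable marginal of a linked terminating functional in $d\ge2$ variables is a limit of affine images of Askey--Wilson functionals.
\end{introcor}

For $d=2$, the moments of degree $\le4$ of a terminating functional are determined by ten numbers. These are the two means and, for the centered variables $x,y$, the moments of
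\begin{equation}\label{=ten}
x^2,\ xy,\ y^2,\quad x^3,\ y^3,\quad x^4,\ x^2y^2,\ y^4 .
\end{equation}

\begin{introthm}[See \S\ref{sec:proof}]\label{thm:generic}
For very general values of these ten numbers there is exactly one terminating functional in two variables that has them. It is a linked Askey--Wilson chain.
\end{introthm}

\begin{introthm}[See \S\ref{sec:series}]\label{thm:series}
Consider the chain with $d=2$ and generic parameters. Put $t=t_1$ and $s=aa'bb't^2$. Then $P_{n,m}(\cos\psi_1,\cos\psi_2)$ is a non-zero multiple of
\[
\sum_{k=0}^n\sum_{l=0}^m
\frac{(q^{-n})_k\,(q^{-m})_l\,(sq^{n+m-1})_{k+l}\,(ae^{\pm i\psi_1})_k\,(be^{\pm i\psi_2})_l\;q^{k+l}}
{(q)_k\,(q)_l\,(abt)_{k+l}\,(aa',ab'tq^m)_k\,(bb',a'btq^n)_l}.
\]
\end{introthm}

Two lower parameters of this series depend on the degree. In the language of \cite{BGS}, it is a $q$-analogue in two variables of a rational HG family.

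\begin{remark}
We do not classify the terminating functionals that are not linked. Besides products, they include the Gaussians and the classical weights on the ball. We also do not list the limits in Theorem \ref{thm:main} individually, or determine which of them are positive. The approximating parameters may be complex even if $L$ is positive.
\end{remark}

\subsection{Background and related results}
For the Askey scheme see \cite{KLS}, and for orthogonal polynomials in several variables see \cite{DX}. The characterizations of Bochner \cite{Bo} and Leonard \cite{Le} start from an operator or from duality. So do the multivariable ones of Krall and Sheffer \cite{KS} and of Iliev and Xu \cite{IX}, and the work on Leonard pairs of higher rank \cite{IT,CZ}.

The measures in Theorem \ref{thm:main} are known, and what is new is that there are no others. The chains are due to Gasper and Rahman \cite{GR}, and for $q=1$ to Tratnik \cite{Tr}. Their bispectrality was proved by Iliev \cite{Il}. They are the finite-dimensional laws of the Askey--Wilson processes of Bryc and Weso\l owski \cite{BW}. The trees are linear images of the measures of Karlin and McGregor \cite{KM}. Monic double series are classical on the triangle (Appell, see \cite{DX}) and are known on $q$-linear lattices \cite{AAGR}. We have not found Theorem \ref{thm:series} in the literature.

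Helton, Lasserre and Putinar \cite{HLP} study a similar support condition, imposed on the graded lexicographic orthonormal basis, and relate it to zeros of inverse moment matrices.

Several of our tools are borrowed. The product basis of Lemma \ref{lem:basis} has the shape introduced by Koornwinder \cite{Ko}. Identities like \eqref{=chord} are used by Vinet and Zhedanov \cite{VZ}. The normalization in \S\ref{sec:cov} imitates that of quadratic harnesses \cite{BMW}, and the passage from sides to a tree is the standard one \cite{Bu}.

\subsection{Main ideas of the proofs}
No operator is given, but termination supplies many. In two variables, the compressions of $x$ and $y$ to $V_N$ are self-adjoint, and by \eqref{=middle} they are bidiagonal in opposite directions. Hence they form a Leonard pair for every $N$. The parameter $q$ comes from Terwilliger's classification of such pairs.

We use this to prove that a linked functional depends continuously on its covariance matrix and on the moments of degree $\le4$ of one pair of variables. The third moments force the covariance matrix to have the shape of a tree, and a branching of the tree imposes two further equations. The remaining data lie in an irreducible variety whose dimension equals the number of parameters of a chain or of a Hahn tree. The theorem then follows by density, with no case analysis of degenerate limits.

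\subsection{Structure of the paper}
In \S\ref{sec:prel} we recall the results that we cite. In \S\ref{sec:Leo} we construct the Leonard pairs. Continuity is proved in \S\ref{sec:rig2} for $d=2$ and in \S\ref{sec:rigd} in general. In \S\ref{sec:cov} we classify the covariance matrices, and in \S\ref{sec:fam} we study chains and trees. The main results are proved in \S\S\ref{sec:proof}--\ref{sec:series}.

\section{Preliminaries}\label{sec:prel}

\subsection{Leonard pairs}
Given sequences $\theta_j,\varphi_j,\theta^*_j,\varphi^*_j$ that vanish at $j=0$, put
\[
E(j,k)=\varphi_j\varphi^*_k-\theta_j\theta^*_k,\qquad
\Sigma_{N,j}=\sum_{h=0}^{j-1}\frac{\theta^*_{N-h}-\theta^*_h}{\theta^*_N}.
\]

\begin{thm}[{\cite[Theorems 1.9 and 3.2]{Te}}]\label{thm:Ter}
Let operators $J,J^*$ act on a basis $w_0,\dots,w_N$ by
\[
Jw_j=\theta_jw_j+\varphi_jw_{j-1},\qquad J^*w_j=\theta^*_{N-j}w_j+\varphi^*_{N-j}w_{j+1},
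\]
where $\varphi_j\varphi_j^*\ne0$ for $j\ge1$. Suppose that each operator has simple spectrum and is irreducible tridiagonal in the eigenbasis of the other, ordered by the index of the eigenvalue. Then:
\begin{enumerate}[(i)]
\item there is $\beta$ such that $\theta_{j+1}-\theta_{j-2}=(\beta+1)(\theta_j-\theta_{j-1})$ for $2\le j\le N-1$, and $\theta^*$ satisfies the same recurrence;
\item there is $\varepsilon\neq0$ such that $E(j,N+1-j)=\varepsilon\,\Sigma_{N,j}$ for $1\le j\le N$.
\end{enumerate}
\end{thm}

In the notation of \cite{Te} we have $A=J^*$ and $A^*=J$, the first split sequence is $\varphi_j\varphi^*_{N+1-j}$, and $\varepsilon=\phi_1$.

\begin{lemma}\label{lem:Sigma}
If $\theta^*_0,\theta_1^*,\dots$ is an infinite sequence of distinct numbers that satisfies the recurrence in (i), then $\Sigma_{N,j}\ne0$ for all odd $j\le N$.
\end{lemma}
\begin{proof}
Write $\beta=q+q^{-1}$. If $q\ne\pm1$ then $\theta^*_h$ is a combination of $1,q^h,q^{-h}$. Hence $q$ is not a root of unity, and
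\[
\Sigma_{N,j}=\frac{(1-q^j)(1-q^{N+1-j})}{(1-q)(1-q^N)} .
\]
If $q=1$ then $\theta_h^*$ is a combination of $1,h,h^2$, and $\Sigma_{N,j}=j(N+1-j)/N$. If $q=-1$ then $\theta^*_h$ is a combination of $1,(-1)^h,(-1)^hh$. In that case, for odd $j$, the sum is $1$ if $N$ is odd and $(N+1-j)/N$ if $N$ is even.
\end{proof}

\subsection{Askey--Wilson polynomials}
We need two facts from \cite[\S14.1]{KLS}. For $|p_1|,\dots,|p_4|<1$,
\begin{equation}\label{=AW}
\frac1{2\pi}\int_0^\pi\frac{(e^{\pm2i\psi})_\infty\,d\psi}{\prod_r(p_re^{\pm i\psi})_\infty}=\frac{(p_1p_2p_3p_4)_\infty}{(q)_\infty\prod_{r<r'}(p_rp_{r'})_\infty}.
\end{equation}
Let $s_1,\dots,s_4$ be the elementary symmetric functions of the $p_r$. The monic orthogonal polynomials of this weight in $x=\cos\psi$ satisfy
\begin{equation}\label{=AWrec}
xQ_j=Q_{j+1}+(C_js_1+C'_js_3)Q_j+C''_j\prod_{r<r'}(1-p_rp_{r'}q^{j-1})\,Q_{j-1},
\end{equation}
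where $C_j,C_j',C_j''$ are rational functions of $q$ and $s_4$ only.

\section{From terminating families to Leonard pairs}\label{sec:Leo}

In this section and the next, $L$ is a terminating functional in two variables $x,y$. A star marks the object obtained by interchanging $x$ and $y$. Let $\cA_j$ be the space of polynomials of degree $\le j$ in $y$. Let $p_n^{(j)}(x)$ be the coefficient of $y^j$ in $P_{n,j}$. It is monic of degree $n$.

\begin{lemma}\label{lem:basis}
There are polynomials $Q_j\in V_j$, monic of degree $j$ in $y$, such that $\C[x]Q_j$ is orthogonal to $\cA_{j-1}$. The polynomials
\[
v_{N,j}=p^{(j)}_{N-j}(x)\,Q_j,\qquad 0\le j\le N,
\]
form an orthogonal basis of $V_N$ with non-zero norms. In particular, the $p_n^{(j)}$ are the monic orthogonal polynomials of the regular functional $\mu_j(f)=L(fQ_j^2)/L(Q_j^2)$ on $\C[x]$.
\end{lemma}
\begin{proof}
The space $\cA_j$ is spanned by the $P_{n,m}$ with $m\le j$, so it is the sum of the spaces $\cA_j\cap V_N$. By regularity the form is non-degenerate on each of them. Put $W_j=\cA_j\cap\cA_{j-1}^\perp$. Then $W_j\cap V_N$ is a non-isotropic line for $N\ge j$, spanned by a unique $v_{N,j}\equiv P_{N-j,j}$ modulo $\cA_{j-1}$. Put $Q_j=v_{j,j}$. Multiplication by $x$ is self-adjoint and preserves $\cA_j$ and $\cA_{j-1}$, so it preserves $W_j$. Hence $v_{N,j}-p^{(j)}_{N-j}Q_j\in W_j\cap\cA_{j-1}=0$.
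\end{proof}

By taking terms of top degree we identify $V_N$ with the forms of degree $N$. Dividing by $x^N$, we identify these with the polynomials of degree $\le N$ in $\zeta=y/x$. Then $v_{N,j}$ becomes a monic polynomial $\pi_j(\zeta)=\sum_l\pi_{j,l}\zeta^l$ of degree $j$ that \emph{does not depend on $N$}.

Define a functional $u$ on $\C[\zeta]$ by $u(\pi_j)=\delta_{j0}$, and put $u_j=u(\zeta^j)$. If $f$ has degree $\le N$, we apply $u$ to its part of degree $N$ and get
\begin{equation}\label{=u}
\ip{P[x^N]}{f}=u(f)\,\ip{P[x^N]}{P[x^N]} .
\end{equation}
Taking $f=Q_jQ_k$ and $N=j+k$ gives
\begin{equation}\label{=uorth}
u(\pi_j\pi_k)=0\qquad(j\ne k).
\end{equation}

Let $X_N,Y_N$ be the compressions to $V_N$ of multiplication by $x$ and $y$. They are self-adjoint. Each $v_{N,j}$ is an eigenvector of $X_N$, and its eigenvalue is the diagonal recurrence coefficient of $p^{(j)}$ in degree $N-j$.

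\begin{lemma}\label{lem:J}
Let $L$ be linked. There are distinct numbers $\theta_0=0,\theta_1=1,\theta_2,\dots$ and non-zero numbers $\varphi_1,\varphi_2,\dots$ with the following property. The operator $J\zeta^j=\theta_j\zeta^j+\varphi_j\zeta^{j-1}$, where $\varphi_0=0$, satisfies
\[
J\pi_j=\theta_j\pi_j,\qquad X_N=A_N+B_NJ\quad(N\ge1),
\]
for some scalars $A_N$ and $B_N\ne0$. All $\pi_{j,l}$ with $l\le j$ and all $u_j$ are non-zero, and
\begin{equation}\label{=chord}
\frac{u_j}{u_{j-1}}=-\frac{\varphi_j}{\theta_j},\qquad
\frac{\varphi_j-\varphi_k}{\theta_j-\theta_k}=\frac{\varphi_{j+k}}{\theta_{j+k}}\quad(j\neq k).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{=middle}, $X_N\zeta^j=\lambda_j\zeta^j+\omega_j\zeta^{j-1}$ with $\omega_j\ne0$ for $j\ge1$. The eigenspaces of such a matrix are lines. Since $X_N$ is diagonalizable, the $\lambda_j$ are distinct. The equation $X_N\pi_j=\lambda_j\pi_j$ reads
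\[
(\lambda_j-\lambda_l)\pi_{j,l}=\omega_{l+1}\pi_{j,l+1}.
\]
So all $\pi_{j,l}$ are non-zero. The cases $l=0$ and $l=j-1$ show that $(\lambda_j-\lambda_0)/\omega_1$ and $\omega_j/\omega_1$ do not depend on $N$. Hence $J=(X_N-\lambda_0)/(\lambda_1-\lambda_0)$ is well defined.

By \eqref{=uorth} we have $u(Jf\cdot g)=u(f\cdot Jg)$. For $f=\zeta^j$ and $g=\zeta^k$ this says
\[
(\theta_j-\theta_k)u_{j+k}+(\varphi_j-\varphi_k)u_{j+k-1}=0 .
\]
The case $k=0$ gives the first formula in \eqref{=chord} and $u_j\neq 0$. The second formula follows.
\end{proof}

\begin{lemma}\label{lem:Leo}
Let $L$ be linked.
\begin{enumerate}[(i)]
\item $E(j,k)\neq0$ for all odd $j$ and all $k\ge1$.
\item The polynomials $\pi_3,\pi_3^*$ are given by universal rational expressions in the coefficients of $\pi_1,\pi_2,\pi_1^*,\pi_2^*$, whose denominators do not vanish at $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
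By \eqref{=middle}, $Y_N$ maps $\cA_j\cap V_N$ into $\cA_{j+1}\cap V_N$. As $L$ is linked, the coefficient of $v_{N,j+1}$ in $Y_Nv_{N,j}$ is non-zero. Since $Y_N$ is self-adjoint, it is irreducible tridiagonal in the basis $v_{N,j}$. The same holds with $x$ and $y$ interchanged. So Theorem \ref{thm:Ter} applies to $J,J^*$ on the basis $w_j=x^{N-j}y^j$, for every $N$. Now (i) follows from Lemma \ref{lem:Sigma}.

For (ii), the relations
\[
\pi_{1,0}=\varphi_1,\qquad \pi_{2,1}=\varphi_2/(\theta_2-1),\qquad\pi_{2,0}=\pi_{2,1}\varphi_1/\theta_2
\]
determine $\varphi_1,\theta_2,\varphi_2$. By Theorem \ref{thm:Ter}(i) and \eqref{=chord},
\[
\theta_3=(\beta+1)(\theta_2-\theta_1),\qquad\varphi_3=(\beta+1)(\varphi_2-\varphi_1).
\]
The same holds with stars, so it remains to find $\beta$. We get
\[
0\ne E(1,3)=(\beta+1)\big(E(1,2)-E(1,1)\big).
\]
Theorem \ref{thm:Ter}(ii) with $N=3$ gives $E(2,2)=E(1,3)(\beta+2)/(\beta+1)$. Hence
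\[
\beta+2=\frac{E(2,2)}{E(1,2)-E(1,1)} .\qedhere
\]
\end{proof}

\section{Rigidity in two variables}\label{sec:rig2}

Let $K\ge5$ and $N=\lfloor K/2\rfloor$. Put $r=N$ if $K$ is odd or $K=6$, and $r=N-1$ otherwise. By Lemma \ref{lem:basis}, every terminating functional satisfies
\begin{equation}\label{=system}
L(x^{K-2N}v_{N,j}v_{N,k})=0,\quad L(y^{K-2N}v^*_{N,j}v^*_{N,k})=0\qquad(0\le j<k\le r).
\end{equation}
Here $v_{N,j}=\sum_l\pi_{j,l}P_{N-l,l}$. The polynomials $P_{N-l,l}$ depend continuously on the moments of degree $\le2N-1$, and $\pi_j$ depends continuously on those of degree $\le2j$. So \eqref{=system} is a linear system for the moments of degree $K$. Its coefficients and right-hand sides depend only on lower moments, except that for $K=6$ they also involve $\pi_3$ and $\pi_3^*$.

\begin{lemma}\label{lem:inj}
If $L$ is linked, the associated homogeneous system has only the zero solution.
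\end{lemma}
\begin{proof}
Let $H_k$ be the unknown corresponding to $x^{K-k}y^k$. The first set of equations says that the functional $\zeta^k\mapsto H_k$ kills $\pi_j\pi_k$ for $j<k\le r$. These products have all degrees from $1$ to $2r-1$, and $u$ kills them by \eqref{=uorth}. Hence $H_k=\lambda u_k$ for $k\le2r-1$ and some $\lambda$. In the same way $H_k=\lambda^*u^*_{K-k}$ for $k\ge K-2r+1$.

These two ranges cover $0,\dots,K$. Both contain $j-1$ and $j$, where $j=3$ if $K$ is odd or $K=6$, and $j=5$ otherwise. This gives two homogeneous equations for $\lambda,\lambda^*$. By \eqref{=chord} their determinant is, up to sign,
\[
u_ju^*_{K+1-j}-u_{j-1}u^*_{K-j}=\frac{u_{j-1}u^*_{K-j}}{\theta_j\theta^*_{K+1-j}}\,E(j,K+1-j).
\]
It is non-zero by Lemma \ref{lem:Leo}(i).
\end{proof}

\begin{prop}\label{prop:rig2}
Let $L$ and $L_1,L_2,\dots$ be linked terminating functionals in two variables. If the moments of $L_\nu$ of degree $\le4$ converge to those of $L$, then $L_\nu\to L$.
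\end{prop}
\begin{proof}
Suppose that the moments of degree $<K$ converge, where $K\ge5$. Then the system \eqref{=system} for $L_\nu$ converges to the system for $L$. For $K=6$ this uses Lemma \ref{lem:Leo}(ii). The limiting matrix is injective by Lemma \ref{lem:inj}, so the solutions converge.
\end{proof}

\section{Rigidity in several variables}\label{sec:rigd}

Now let $L$ be linked and terminating in $d\ge2$ variables. We center the variables and put $\Gamma_{ij}=L(x_ix_j)$. By termination there are numbers $k_i$ and $\alpha_i(j)$, for $i\ne j$, such that
\[
x_i^2=P[x_i^2]+k_ix_i+\Gamma_{ii},\qquad x_ix_j=P[x_ix_j]+\alpha_i(j)x_j+\alpha_j(i)x_i+\Gamma_{ij}.
\]
Computing $L(x_i^2x_j)$ from each formula gives
\begin{equation}\label{=T}
\alpha_j(i)\,\Gamma_{ii}=\big(k_i-\alpha_i(j)\big)\Gamma_{ij}.
\end{equation}
Since $\alpha_j(i)=\gamma_j(e_j)-\gamma_j(e_i+e_j)\neq0$, all $\Gamma_{ij}$ are non-zero.

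Let $x,y,z$ be three of the variables. We say that $x$ \emph{separates} $y$ and $z$ if $L(x^2)L(yz)=L(xy)L(xz)$. \emph{At most one of three variables separates the other two.} Indeed, if both $x$ and $y$ did, we would get $L(xy)^2=L(x^2)L(y^2)$, contrary to regularity.

For a monomial $w$ in the variables other than $x$, let $p^w_n(x)$ be the coefficient of $w$ in $P[x^nw]$. We call the sequence $p^w$ the \emph{slice of $x$ at $w$}. For $w=y^j$ it is the sequence $p^{(j)}$ of the pair $(x,y)$. The number $\alpha_i(j)$ is the root of the linear polynomial in the slice of $x_i$ at $x_j$.

\begin{lemma}\label{lem:side}
If $x$ does not separate $y$ and $z$, then $p^y=p^z$ and $p^{y^2}=p^{yz}=p^{z^2}$.
\end{lemma}
\begin{proof}
Let $Q_j$ and $\mu_j$ belong to the pair $(x,y)$. Write $z=\rho'x+\rho Q_1+Z$, where $Z\in V_1$ is orthogonal to $x$ and $y$. The hypothesis says that $\rho\ne0$. The space $\C[x,y]$ is spanned by the $P_n$ that it contains, so $Z$ is orthogonal to all of it. Thus
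\begin{equation}\label{=reg}
L(fz)=L\big(f\cdot(\rho'x+\rho Q_1)\big)\qquad\text{for }f\in\C[x,y].
\end{equation}

Let $j\in\{1,2\}$ and $w=y^{j-1}z$. By termination, $P[x^nw]-p_n^ww$ has degree $<j$ in $y,z$. By \eqref{=reg} it is therefore orthogonal to $\C[x]Q_j$. For $f\in\C[x]$ of degree $<n$ we obtain
\[
0=\ip{P[x^nw]}{fQ_j}=L(p_n^wf\,wQ_j)=\rho\,L(p_n^wfQ_j^2).
\]
So $p^w_n$ is the monic orthogonal polynomial of $\mu_j$. This gives $p^z=p^y$ and $p^{yz}=p^{y^2}$. Interchanging $y$ and $z$ gives the last equality.
\end{proof}

For monomials $w,w'$ of degree $2$ put $g(w,w')=\ip{P[w]}{P[w']}$. In agreement with \eqref{=u}, put
\[
u(y)=\frac{L(xy)}{L(x^2)},\qquad u(yz)=\frac{g(x^2,yz)}{g(x^2,x^2)},\qquad\kappa=\frac{\mu_1(P[x^2])}{g(x^2,x^2)},
\]
where $\mu_1$ belongs to the pair $(x,y)$. Substituting $y=u(y)x+Q_1$ and using \eqref{=reg}, we find
\begin{equation}\label{=kappa}
u(yz)=u(y)u(z)+\kappa\big(L(yz)-u(y)u(z)L(x^2)\big).
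\end{equation}
This holds for $z=y$ as well, and then it computes $u_2$.

For the pair $(x,y)$ we have $v_{2,1}=P[xy]-u_1P[x^2]$. The difference $v_{2,2}-P[y^2]-\pi_{2,1}v_{2,1}$ is a multiple of $v_{2,0}$. Moreover $\pi_{2,1}=\varphi_2/(\theta_2-1)$ and $\varphi_2=-\theta_2u_2/u_1$. So $\ip{v_{2,2}}{v_{2,1}}=0$ becomes
\begin{equation}\label{=theta}
(\theta_2-1)\,u_1\ip{P[y^2]}{v_{2,1}}=\theta_2\,u_2\ip{v_{2,1}}{v_{2,1}} .
\end{equation}

The \emph{data of $x$ towards $y$} are $L(x^3)$, $L(x^4)$, the root of $p_1^y$, $\kappa$ and $\theta_2$. They depend only on the slices of $x$ at $1$, $y$ and $y^2$. For $\theta_2$ this holds because the slices give the eigenvalues of $X_2$. By Lemma \ref{lem:side}, \emph{the data of $x$ towards $y$ and towards $z$ agree unless $x$ separates $y$ and $z$.}

\begin{lemma}\label{lem:pair}
The moments of degree $\le4$ of a linked pair $(x,y)$ are a continuous function of its covariance matrix and the data of $x$ towards $y$.
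\end{lemma}
\begin{proof}
Let $x=x_i$ and $y=x_j$. We know $k_i$ and $\alpha_i(j)$. Equation \eqref{=T} gives $\alpha_j(i)$, and with $i,j$ interchanged it gives $k_j$. So we know the third moments and the $P[w]$ of degree $2$. Knowing $g(w,w')$ is now the same as knowing $L(ww')$.

We know $g(x^2,x^2)$ and $u_1$, and \eqref{=kappa} gives $u_2$. By \eqref{=u} we know $g(x^2,xy)$ and $g(x^2,y^2)$, hence $L(x^2y^2)$ and $g(xy,xy)$. Now \eqref{=theta} gives $g(y^2,xy)$, which equals $u_1^*\,g(y^2,y^2)$. We have divided only by entries of $\Gamma$ and by $\theta_2-1$, all of which are non-zero.
\end{proof}

\begin{prop}\label{prop:rigd}
Let $L$ and $L_\nu$ be linked terminating functionals in $d\ge2$ variables. Suppose that the means, the covariances, and the moments of degree $\le4$ of one pair of variables converge to those of $L$. Then $L_\nu\to L$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:rig2} the marginal of the given pair $(x,y)$ converges. Let $z$ be a third variable. One of $x,y$, say $x$, does not separate the other two for $L$, and hence for $L_\nu$ with $\nu$ large. So the data of $x$ towards $z$ converge. By Lemma \ref{lem:pair} and Proposition \ref{prop:rig2}, the marginal of $(x,z)$ converges. One of $y,z$ also fails to separate the other two, so the marginal of $(y,z)$ converges as well. Repeating this, we see that all two-variable marginals converge.

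By induction on $d$ we may now assume that $d\ge3$ and that all marginals in $d-1$ variables converge. Write a non-constant monomial as $wx_i^m$, where $x_i$ has the least exponent and does not divide $w$. Then $\deg w>m$, so $L_\nu(P[w]x_i^m)=0$. The polynomial $P[w]$ belongs to a marginal in $d-1$ variables, so it converges. The equation expresses $L_\nu(wx_i^m)$ through its coefficients and moments of lower degree. We finish by induction on the degree.
\end{proof}

\section{Classification of the covariance matrices}\label{sec:cov}

In this section $L$ is linked and terminating, the variables are centered, and $d\ge3$.

\subsection{The tree}
\begin{lemma}\label{lem:tree}
After renumbering and rescaling the variables, there are a number $\eta\neq0$ and a partial order $\prec$ on $\{1,\dots,d\}$ with the following properties, where $\delta_j=\Gamma_{jj}$ and $\delta=1/\eta$.
\begin{enumerate}[(i)]
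\item The index $1$ is the least element, and the predecessors of each index are totally ordered.
\item $\Gamma_{jl}=\delta_j$ if $j\prec l$, and $\Gamma_{jl}=\delta$ if $j$ and $l$ are incomparable.
\item $k_j=1+\eta\delta_j$ for all $j$. For $j\ne1$ we have $\alpha_j(1)=1$ and $\alpha_1(j)=\eta\delta_1$.
\item $\delta_1\ne\delta$. At most one index $j$ has $\delta_j=\delta$, and this index is maximal.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that $i$ \emph{splits} $j,l$ if $\alpha_i(j)\ne\alpha_i(l)$. By Lemma \ref{lem:side}, $x_i$ then separates $x_j$ and $x_l$. Therefore
\begin{equation}\label{=split}
\text{at most one of three indices splits the other two.}
\end{equation}
If $i$ splits $j,l$, then $\alpha_j(i)=\alpha_j(l)$ and $\alpha_l(i)=\alpha_l(j)$. Applying \eqref{=T} to the pairs $(l,j)$ and $(l,i)$, we get
\[
\alpha_j(i)=\alpha_j(l)=\alpha_i(l)\Gamma_{lj}/\Gamma_{li}=\alpha_i(l)\Gamma_{ij}/\Gamma_{ii}.
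\]
Comparison with \eqref{=T} gives $\alpha_i(j)+\alpha_i(l)=k_i$. Hence the function $\alpha_i$ has at most two level sets, which we call the \emph{sides} of $i$. We call $i$ a \emph{leaf} if it has only one side.

Every side contains a leaf. Indeed, let $j$ lie in a side of $i$. If $j$ is not a leaf, then by \eqref{=split} the side of $j$ that does not contain $i$ is a proper subset of the given side, and we repeat the argument. So there are at least two leaves.

Let $1$ be a leaf. Rescale the other variables so that $\Gamma_{1j}=\delta_1$. By \eqref{=T}, $\alpha_j(1)=k_1-\alpha_1(j)$ does not depend on $j$. A common rescaling makes it equal to $1$. Define $\eta$ by $\alpha_1(j)=\eta\delta_1$. Then $k_1=1+\eta\delta_1$, and \eqref{=T} for the pair $(j,1)$ gives $k_j=1+\eta\delta_j$. This proves (iii), and it shows that $\alpha_j(l)\in\{1,\eta\delta_j\}$.

Put $1\prec l$ for all $l\ne1$, and put $j\prec l$ if $j$ splits $1,l$. By \eqref{=split} this relation is antisymmetric. Suppose that $1\ne j\prec l\prec m$. Then $l$ splits $1,m$ but not $1,j$, so it splits $j,m$. Hence $j$ does not split $l,m$, and so $j\prec m$. If $j,l\prec m$ were incomparable, then $j$ would split $l,m$ and $l$ would split $j,m$, contradicting \eqref{=split}. This proves (i).

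If $j\prec l$ then $\alpha_j(l)=\eta\delta_j$ and $\alpha_l(j)=1$. If $j,l$ are incomparable then $\alpha_j(l)=\alpha_l(j)=1$. In both cases \eqref{=T} gives (ii).

The condition $\delta_j=\delta$ is equivalent to $2\alpha_j(\cdot)=k_j$, so it does not depend on the choice of the leaf $1$. By (ii), two such indices would have a singular covariance matrix. Hence we can choose the leaf $1$ with $\delta_1\ne\delta$. An index with $\delta_j=\delta$ splits no pair, so it is maximal.
\end{proof}

There are now two cases.

\emph{Case I: the indices $j$ with $\delta_j\ne\delta$ are totally ordered.} If some index $i$ has $\delta_i=\delta$, insert it into this order right after its predecessors. Each later index $l$ is incomparable with $i$, so $\Gamma_{il}=\delta=\delta_i$. After renumbering we get $\Gamma_{jl}=\delta_j$ for all $j<l$. In particular
\begin{equation}\label{=Markov}
\Gamma_{il}\Gamma_{jj}=\Gamma_{ij}\Gamma_{jl}\qquad(i<j<l).
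\end{equation}

\emph{Case II: there are incomparable indices $j,l$ with $\delta_j,\delta_l\ne\delta$.} Put $x=x_1$, $y=x_j$ and $z=x_l$. By (ii) and (iv), none of these three variables separates the other two.

\subsection{The equations imposed by a branching}
\begin{lemma}\label{lem:tripod}
If none of $x,y,z$ separates the other two, then
\[
\theta_2\,u(yz)=2\,u(y)\,u(z),
\]
where $\theta_2$ belongs to the pair $(x,y)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:side}, the numbers $A_2,B_2,\theta_2$ are the same for the pairs $(x,y)$ and $(x,z)$. By \eqref{=middle}, the compression $X_2$ of $x$ in three variables satisfies
\[
X_2P[yz]=\lambda P[yz]+\omega P[xz]+\omega'P[xy].
\]
Here $\lambda$ is the root of $p_1^{yz}=p_1^{y^2}$, so $\lambda=A_2+B_2\theta_2$. The number $\omega$ is the difference of the constant terms of the linear polynomials in the slices of $y$ at $z$ and at $xz$. By Lemma \ref{lem:side} these are also the slices of $y$ at $x$ and at $x^2$. Hence $\omega$ is the coefficient of $P[x^2]$ in $X_2P[xy]$, that is, $\omega=B_2\varphi_1=-B_2u(y)$. Likewise $\omega'=-B_2u(z)$.

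Now pair the displayed equation with $P[x^2]$, which is an eigenvector of $X_2$ with eigenvalue $A_2$, and divide by $B_2\,g(x^2,x^2)$.
\end{proof}

In Case II put $\sigma=\delta_1$ and $\tau=\delta_j$. They are distinct, by regularity. The numbers $g(x^2,x^2)$, $g(x^2,y^2)$ and $g(y^2,y^2)$ are non-zero. So there are affine functions $f(v)=f_0+f_1v$ and $h(v)=h_0+h_1v$ with
\[
g(x^2,x^2)=\sigma f(\sigma)h(\sigma),\quad g(x^2,y^2)=\sigma f(\sigma)h(\tau),\quad g(y^2,y^2)=\tau f(\tau)h(\tau).
\]
The products $F_{ab}=f_ah_b$ are uniquely determined. Conversely, the moments of degree $\le4$ of $(x,y)$ are polynomials in $\sigma,\tau,\eta$ and the $F_{ab}$.

\begin{prop}\label{prop:surface}
In Case II the point $(\eta,F)$ lies on the irreducible surface $\mathcal S$ defined by $\eta\ne0$ and
\[
F_{11}=\eta^2F_{00},\qquad F_{10}=\eta F_{00}+2F_{01}+2+2\eta,\qquad F_{00}F_{11}=F_{01}F_{10}.
\]
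\end{prop}
\begin{proof}
By Lemma \ref{lem:tree}(iii), $xy=P[xy]+x+\eta\sigma y+\sigma$. Computing $L(x^2y^2)$ as $\ip{x^2}{y^2}$ and as $\ip{xy}{xy}$ gives
\[
g(xy,xy)=g(x^2,y^2)+\sigma(\tau-\sigma)(1+\eta).
\]
Put $\Delta=f_1h_0-f_0h_1-1-\eta$. From \eqref{=u} and \eqref{=kappa} we get the following values. The last column has the roles of $x$ and $y$ interchanged.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 & x\text{ towards }y & y\text{ towards }x\\\hline
u_1 & 1 & \sigma/\tau\\
u_2 & h(\tau)/h(\sigma) & \sigma f(\sigma)/(\tau f(\tau))\\
\ip{v_{2,1}}{v_{2,1}}/(\sigma(\tau-\sigma)) & f(\sigma)h_1+1+\eta & f_0h(\tau)/\tau+1+\eta\\
\ip{P[y^2]}{v_{2,1}}/(\sigma(\tau-\sigma)) & f_1h(\tau) & f(\sigma)h_0/\tau\\
\kappa & h_1/h(\sigma) & f_0/(\tau f(\tau))\\
u(yz)/(u(y)u(z)) & h(\delta)/h(\sigma) & \tau f(\delta)/(\delta f(\tau))
\end{array}
\]
The last row uses $L(xz)=\sigma$ and $L(yz)=\delta$. Equation \eqref{=theta} becomes $\theta_2\Delta=f_1h(\sigma)$ and $\theta_2^*\tau\Delta=f(\tau)h_0$, respectively. Lemma \ref{lem:tripod}, applied at $x$ and at $y$, now gives
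\[
f_1h(\delta)=2\Delta=h_0f(\delta)/\delta .
\]
These are the first two equations of $\mathcal S$, and the third is clear.

Put $G=\eta F_{00}$ and eliminate $F_{11}$ and $F_{10}$. Then $\mathcal S$ is given by
\[
G^2=F_{01}(G+2F_{01}+2+2\eta).
\]
This equation is linear in $\eta$ with coprime coefficients, so it is irreducible.
\end{proof}

\section{Chains and trees are terminating}\label{sec:fam}

\begin{lemma}\label{lem:crit}
Let $L$ be given by a positive measure, and let it be non-degenerate on the polynomials of degree $\le N$. Suppose that for each $i$ there are polynomials $Q_j$, monic of degree $j$ in $x_i$ and of total degree $j$, that are mutually orthogonal for the conditional law of $x_i$ given the other variables. Then $P_n$ contains only divisors of $x^n$, for all $|n|\le N$.
\end{lemma}
\begin{proof}
Let $R$ be the ring of polynomials in the other variables. The spaces $RQ_j$ are mutually orthogonal, and the space of polynomials of degree $<|n|$ is the sum of its intersections with them. Since $x^n\in\sum_{j\le n_i}RQ_j$, the same holds for its projection to that space. So $P_n$ has degree $\le n_i$ in $x_i$.
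\end{proof}

\begin{prop}\label{prop:fam}
Chains and trees are terminating. For very general parameters the moments of a chain or tree define a regular, linked functional. Chains satisfy \eqref{=Markov}.
\end{prop}
\begin{proof}
\emph{Chains.} Take real parameters as in \eqref{=chain}. The conditional law of an interior variable $x_j$ is the Askey--Wilson law with parameters $t_{j-1}e^{\pm i\psi_{j-1}}$ and $t_je^{\pm i\psi_{j+1}}$. At an end of the chain, one of these pairs is replaced by $a,a'$ or $b,b'$. In \eqref{=AWrec}, $s_4$ is then constant, and $s_1,s_3$ are affine in the neighbouring variables. The product is a polynomial of total degree $\le2$ in them. For an interior variable this follows from
\[
\prod(1-ce^{\pm i\psi\pm i\chi})=(1-c^2)^2-4c(1+c^2)\cos\psi\cos\chi+4c^2(\cos^2\psi+\cos^2\chi).
\]
So Lemma \ref{lem:crit} applies.

By \eqref{=AW}, integrating out a variable gives a chain again: at an end, $a,a'$ or $b,b'$ are multiplied by the adjacent $t_j$, and in the interior the two adjacent $t_j$ are multiplied together. By \eqref{=AWrec}, the conditional mean of $x_l$ given $x_1,\dots,x_j$ is therefore affine in $x_j$ and free of the other variables, for $j<l$. This gives \eqref{=Markov}.

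For $d=2$, the slice of $y$ at $x^n$ is orthogonal for the marginal of $y$ multiplied by the conditional squared norm of $Q^*_n$. By \eqref{=AWrec} this is the Askey--Wilson weight with parameters $b,b',atq^n,a'tq^n$. When $a'=b=b'=0$ we get
\[
\gamma_2(n,m)=-\tfrac12\,atq^n(1+q+\dots+q^{m-1}).
\]
So no difference $\gamma_2(n,m)-\gamma_2(n+1,m)$ with $m\ge1$ vanishes identically in the parameters. The same holds for $\gamma_1$, and for all pairs in a longer chain.

\emph{Trees.} Take $c_v>0$ and a large integer $M$, and let the edge $i$ join $v$ and $v'$. The variables other than $x_i$ determine $M'=\xi_v+\xi_{v'}$ and all the other $\xi$'s as affine functions. The conditional law of $\xi_v$ is the Hahn law on $\{0,\dots,M'\}$, with parameters depending only on $c_v,c_{v'}$. Its monic recurrence coefficients are polynomials in $M'$ of degrees $\le1$ and $\le2$ \cite[\S9.5]{KLS}. The resulting polynomials of degree $>M'$ vanish on the support. So Lemma \ref{lem:crit} applies for $N\le M$.

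Up to $x_i\mapsto M-x_i$, two of the variables are sums over disjoint sets of vertices. Let $S$ be the total weight and $S'$ the weight of the second set. After division by $M$, the pair tends to a Dirichlet law as $M\to\infty$. In the limit the slice of $y$ at $x^n$ has the weight $y^{S'-1}(1-y)^{S-S'+2n-1}$, so
\[
\gamma_2(n,m)=-\frac{m(S'+m-1)}{S+2n+2m-2}.
\]
Again no relevant difference vanishes identically.

In both cases termination is a set of rational identities in the parameters, and we have proved each of them on a Zariski dense set. Regularity and linkage are countably many inequalities, none of which fails identically.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:generic} and Corollary \ref{cor:marg}}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}
Part (ii) follows from Proposition \ref{prop:fam}, because $P_n$ is continuous in the moments at a regular functional.

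For part (i), let $L$ be linked and terminating. If $d=2$ we regard $L$ as being in Case I. In each case we define an irreducible variety $\mathcal Z$ and a point of it that records the data needed in Proposition \ref{prop:rigd}. We also define a rational map $\Psi$ to $\mathcal Z$ from a parameter space of the same dimension.

Suppose that $\Psi$ is dominant. Then the images of the very general parameters are dense in $\mathcal Z$ in the classical topology. So there are linked members $L_\nu$ of the family whose data converge to those of $L$. Proposition \ref{prop:rigd} gives $L_\nu\to L$, as required. It remains to construct $\Psi$ and to prove that it is dominant.

\smallskip
\emph{Case I.} Let $\mathcal Z=\C^{3d+4}$. Its coordinates are the means, the variances, the covariances $\Gamma_{j,j+1}$, and the last five moments in \eqref{=ten} for the pair $(x_1,x_2)$. They determine $\Gamma$ by \eqref{=Markov}. They determine the remaining moments of degree $\le4$ of the pair by $L(x^kQ_1)=L(y^kQ_1^*)=0$. Let $\Psi$ send a chain to its coordinates.

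Suppose that $\Psi$ is not dominant. Take a very general real point in the range where \eqref{=chain} is a positive density. By the constant rank theorem, this point lies on a real analytic arc in a fibre of $\Psi$. All but countably many points of the arc give linked functionals. By Proposition \ref{prop:rigd}, applied to constant sequences, these functionals coincide. Hence so do the compactly supported measures that define them. But the support determines the $\lambda_j,\mu_j$ up to signs. The zeros and poles of \eqref{=chain}, as a meromorphic function of the $e^{i\psi_j}$, then determine the other parameters up to countably many choices. This is a contradiction.

\smallskip
\emph{Case II.} Let $\mathcal Z=\C^d\times(\C^\times)^d\times\C^d\times\mathcal S$, which has dimension $3d+2$. The factors record the means, the scaling factors in Lemma \ref{lem:tree}, the numbers $\delta_i$, and the point $(\eta,F)$ of the pair $(x_1,x_j)$. With the order $\prec$ fixed, they determine the required data continuously.

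Let $T$ have vertices $0,\dots,d$, where the edge $i$ joins $i$ to its immediate predecessor, and the edge $1$ joins $1$ to $0$. In the Hahn tree take $x_i=\sum_{m\succeq i}\xi_m$, and put $S_i=\sum_{m\succeq i}c_m$ and $S=\sum_vc_v$. The covariance of $x_i/S_i$ and $x_m/S_m$ is
\[
C\,(S/S_i-1)\ \text{ if }i\preceq m,\qquad -C\ \text{ if $i,m$ are incomparable},
\]
where $C=M(M+S)/(S^2(S+1))$. For very general parameters these $d+1$ values are distinct. Then $x_1$ separates no pair, so $1$ is a leaf. Comparison with Lemma \ref{lem:tree}(ii) shows that the construction there recovers the order $\prec$, and that $\delta_i/\delta=1-S/S_i$. Proposition \ref{prop:surface} therefore applies to the same triple $(x_1,x_j,x_l)$. This defines $\Psi$.

The map $\Psi$ is generically finite. Indeed, its value gives the ratios $S/S_i$. For the pair $(x_1,x_j)$ we have
\[
u_2/u_1^2=(1+1/S_j)/(1+1/S_1),
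\]
which then gives $S$ and so all the $c_v$. The squared skewness of $x_1$ is a non-zero multiple of $(S+2M)^2/(M(S+M))$, with a factor depending only on $S_1$ and $S$. This leaves finitely many $M$. The means and variances then leave finitely many $\lambda_i,\mu_i$. Since $\mathcal Z$ is irreducible and the dimensions agree, $\Psi$ is dominant. \qed

\subsection{Proof of Corollary \ref{cor:marg}}
Apply Theorem \ref{thm:main} to a two-variable marginal. By \eqref{=AW}, the one-variable marginals of a chain are Askey--Wilson functionals. \qed

\subsection{Proof of Theorem \ref{thm:generic}}
The map $\Psi$ of Case I with $d=2$ is dominant between spaces of dimension $10$. So a very general point of $\C^{10}$ comes from a linked chain $L$. Let $L'$ be any terminating functional with the same ten numbers. It has the same moments of degree $\le4$.

We use \eqref{=system} and Lemma \ref{lem:inj} inductively. They show that the moments of degree $5$ agree, and that all moments agree provided that $\pi_3'=\pi_3$ and $\pi_3^{*\prime}=\pi_3^*$. Since $X_3$ and $Y_3$ have simple spectrum, it suffices to prove that $D=X_3'-X_3$ and $D^*=Y_3'-Y_3$ vanish. We regard them as operators on cubic forms. They satisfy the following homogeneous linear conditions.
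\begin{enumerate}[(a)]
\item $D$ is bidiagonal as in \eqref{=middle}, and $\pi_0,\pi_1,\pi_2$ are eigenvectors of $D$. If $A$ is its eigenvalue on $\pi_0$, then $u\circ D=Au$. This follows from self-adjointness and \eqref{=u}. Note that $u$ is the same for $L$ and $L'$ in degrees $\le3$, as it kills $\pi_1$, $\pi_2$ and $\pi_1\pi_2$.
\item The same holds for $D^*$, with stars.
\item $D(yv)=D^*(xv)$ for every quadratic form $v$. Indeed, $xy=yx$ gives $X_3y-yX_2=Y_3x-xY_2$, and $X_2,Y_2$ depend only on moments of degree $\le5$.
\end{enumerate}
The coefficients of this system are rational in the ten numbers. So it is enough to find one point where it has only the zero solution.

Take the standard Gaussian with correlation $\rho\ne0,\pm1$. Then $\pi_j=(\zeta-\rho)^j$ and $u_j=\rho^j$. By (a), $D=A+B(y-\rho x)\partial_y$ on $x^3,x^2y,xy^2$, and $Dy^3=Ay^3+\epsilon(y^3-\rho xy^2)$. The same holds with stars. Condition (c) for $v=xy$ gives
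\[
A=-2B-2\rho B^*,\qquad A^*=-2B^*-2\rho B .
\]
For $v=x^2$ it gives $A^*+\epsilon^*=-\rho B$ and $A+B=-\rho\epsilon^*$. Eliminating $A,A^*,\epsilon^*$, we get $(1-\rho^2)B=0$. By symmetry $B^*=0$, and then $D=D^*=0$. \qed

\section{Proof of Theorem \ref{thm:series}}\label{sec:series}

The series has the form $\mathrm{const}\cdot x^ny^m+(\text{lower terms})$, with a non-zero constant. So it suffices to show that it is orthogonal to
\[
\Phi=(a'e^{\pm i\psi_1})_I\,(b'e^{\pm i\psi_2})_J\qquad\text{for } I+J\le n+m-1 ,
\]
since these polynomials span all polynomials of degree $<n+m$.

Applying \eqref{=AW} twice, we find that the integral of \eqref{=chain} is
\[
(2\pi)^2(s)_\infty\big/(q,q,t^2,aa',bb',abt,ab't,a'bt,a'b't)_\infty .
\]
Multiplying the density by $(ae^{\pm i\psi_1})_k$ replaces $a$ by $aq^k$, and similarly for $a',b,b'$. Hence the value of $L$ on $(ae^{\pm i\psi_1})_k(be^{\pm i\psi_2})_l\,\Phi$ is
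\[
\frac{(aa')_{k+I}(bb')_{l+J}(abt)_{k+l}(ab't)_{k+J}(a'bt)_{l+I}(a'b't)_{I+J}}{(s)_{k+l+I+J}} .
\]
Put $v=ab'tq^k$ and $w=a'btq^l$, so that $vw=sq^{k+l}$, and put $\ell=n+m-1-I-J$. Up to a constant factor, the pairing of the series with $\Phi$ is
\begin{equation}\label{=sum}
\sum_{k,l}\frac{(q^{-n})_kq^k}{(q)_k}\,\frac{(q^{-m})_lq^l}{(q)_l}\,(aa'q^k)_I\,(bb'q^l)_J\,\frac{(v)_J\,(w)_I}{(v)_m\,(w)_n}\,(vwq^{I+J})_\ell .
\end{equation}
By the $q$-binomial theorem, summation over $k$ against $(q^{-n})_kq^k/(q)_k$ kills all polynomials in $v$ of degree $<n$. Likewise, the sum over $l$ kills all polynomials in $w$ of degree $<m$.

If $J\ge m$, the remaining factors form a polynomial in $v$ of degree at most $I+(J-m)+\ell=n-1$. So \eqref{=sum} vanishes. The case $I\ge n$ is symmetric.

Now let $J<m$ and $I<n$. The fraction in \eqref{=sum} equals $1/(f(v)h(w))$, where $f(v)=(vq^J)_{m-J}$ and $h(w)=(wq^I)_{n-I}$. The roots of $f$ are $q^{-r}$ for $J\le r<m$, and those of $h$ are $q^{-r'}$ for $I\le r'<n$. Since $I+J\le r+r'\le n+m-2$, the polynomial $R=(vwq^{I+J})_\ell$ vanishes at every pair of roots.

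Divide $R$ by $f$ as a polynomial in $v$. As $f$ and $h$ have simple roots, the remainder is divisible by $h$. Since $R$ has degree $\ell=\deg f+\deg h-1$ in each variable, we get
\[
R=Uf+Wh,\qquad \deg_vU\le n-I-1,\quad\deg_wW\le m-J-1 .
\]
Thus $R/(fh)=U/h+W/f$. In \eqref{=sum}, the first term contributes a polynomial in $v$ of degree $<n$, and the second a polynomial in $w$ of degree $<m$. Both sums vanish. \qed

\end{document}
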